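# An exact criterion for confluence of the untyped λ-calculus with conditional rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller proved that adding β-reduction to a confluent left-linear rewrite system preserves confluence. Blanqui, Kirchner and Riba extended this to left-linear semi-closed conditional systems. We replace these sufficient conditions by a necessary and sufficient one that involves no λ-abstractions: the system must be confluent, and its reductions must lift, up to further reduction, along identifications of variables. The criterion covers all unconditional applicative systems and all first-order join conditional systems without extra variables. It assumes neither linearity nor termination. It makes confluence of the combination decidable for finite terminating term rewriting systems. We also remove the restriction on terms from the known preservation theorem for left-linear systems that use β-reduction in conditions, and we answer a question of Blanqui, Kirchner and Riba about natural conditional systems.

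## 1. Introduction

### 1.1 Setting

We use the framework of [BKR06]. The set Λ of terms, taken modulo α-conversion, is given by

$$t ::= x \mid f \mid t\,t \mid \lambda x.t,$$

where $f$ ranges over function symbols. A term is *applicative* if it contains no abstraction. It is *algebraic* if, in addition, it has no subterm $x\,t$ with $x$ a variable.

A *system* is a possibly infinite set of rules

$$d_1=c_1\wedge\dots\wedge d_n=c_n\ \supset\ l\to r \qquad(n\ge 0).$$

Here $l$ is algebraic and not a variable, and $r,d_j,c_j$ are applicative terms whose variables occur in $l$. A system is:

- *left-linear* if no left-hand side repeats a variable;
- *semi-closed* if every $c_j$ is closed;
- *arity-compliant* if there are arities $\alpha_f$ such that all terms in the rules are algebraic, none contains $f\,t_1\dots t_k$ with $k>\alpha_f$, and every left-hand side has the form $f\,l_1\dots l_{\alpha_f}$.

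Unconditional systems are semi-closed. Curried first-order systems are arity-compliant.

Let $\to_{A_0}$ and $\to_{B_0}$ be empty. The relation $\to_{A_{i+1}}$ is the closure under contexts of the rule instances $l\sigma\to r\sigma$ for which each pair $d_j\sigma,c_j\sigma$ is joinable by $\to_{A_i}$. The relation $\to_{B_{i+1}}$ is defined in the same way, using joinability by $\to_{\beta\cup B_i}$. The unions over all *levels* $i$ are $\to_A$ and $\to_B$. Thus $B$ allows β-reduction in the evaluation of conditions and $A$ does not.

These relations increase with $i$, are closed under substitution, and create no free variables. Also ${\to_A}\subseteq{\to_B}$. We write

$$\to\ \text{ for }\to_A,\qquad \sim\ \text{ for }\leftrightarrow_A^*,\qquad \twoheadrightarrow\ \text{ for }\to^*_{\beta\cup A}.$$

Unless another relation is named, "reduct", "joinable" and "normal" refer to $\to$. Reducts of applicative terms are applicative. A step from an abstraction takes place in its body. A system is *normalizing* if every applicative term has a normal form.

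### 1.2 Previous results

The following preservation results are known.

1. For a confluent left-linear unconditional system, the union with β is confluent (Müller [Mül92]). Van Oostrom and van Raamsdonk [OR94] generalized this to left-linear higher-order systems.
2. For a left-linear semi-closed system, confluence of $\to_A$ implies confluence of $\to_{\beta\cup A}$ [BKR06, BKR10].
3. If that system is also arity-compliant, then $\to_{\beta\cup B}$ is confluent on *stable* sets of terms [BKR06, BKR10]. These are certain reduction-closed sets in which no symbol receives more arguments than its arity.
4. Other results dispense with left-linearity by restricting the terms. They use types [BT88, BTG94], strong β-normalization [Dou92], weak β-normalization [BKR06, BKR10], or a discipline of layers or sorts [FJ21, FJ25].

On the negative side, particular non-left-linear systems are known to destroy confluence. Klop [Klo80] showed this for $\mathsf D\,x\,x\to\mathsf E$, for $\mathsf D\,x\,x\to x$ and for surjective pairing. Another example appears in [BT88]. I know of no earlier necessary and sufficient condition, even for unconditional terminating systems. The conclusion of [BKR06] asks whether semi-closure is necessary.

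### 1.3 New results

Consider two properties of rewriting on **applicative** terms.

> **(C)** The relation $\to$ is confluent on applicative terms.
>
> **(L)** Let $t$ be applicative and let $\rho$ map variables to variables. If $t\rho\to^*u$, then there is $t'$ with $t\to^*t'$ and $u\to^*t'\rho$.

Identifying variables may enable new steps. The lifting property (L) says that one can always continue from such steps to a result that did not need the identification.

**Theorem 1.** *Let $R$ be a system.*

1. *If $\to_{\beta\cup A}$ or $\to_{\beta\cup B}$ is confluent on Λ, then (C) and (L) hold.*
2. *Suppose $R$ is semi-closed, or arity-compliant, or normalizing. Then $\to_{\beta\cup A}$ is confluent on Λ if and only if (C) and (L) hold.*
3. *Suppose $R$ is semi-closed and arity-compliant. Then $\to_{\beta\cup B}$ is confluent on Λ if and only if (C) and (L) hold.*

Left-linear semi-closed systems satisfy (L). So, for systems as defined above, part 2 contains results 1 and 2 and replaces their hypotheses by the weakest possible one. Part 3 does the same for result 3, and extends its conclusion from stable sets to all terms.

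Section 7 derives further consequences.

- For finite terminating first-order term rewriting systems, confluence of the union with β is decidable.
- An interreduced, terminating and confluent first-order system remains confluent with β exactly when it is left-linear.
- A left-linear system that is Church–Rosser modulo possibly non-linear equations remains confluent with β, when the equations are used as rules in both directions.
- Result 2 fails for natural conditional systems if level-confluence is not assumed.

Section 8 shows that the side hypotheses in parts 2 and 3 cannot simply be omitted.

We do not treat rules containing abstractions. They are allowed in [OR94], and in [BKR06] both in the terms $d_j$ and in orthonormal systems. The results in item 4 are complementary to ours, since they give confluence on subsets of Λ when (L) fails.

## 2. Projection to applicative terms

We replace foreign subterms by variables, as in proofs of modularity of confluence [Toy87, KMTV94]. We need this in two settings. Each has a set $\mathcal P$ of *blocks*, a set $V$ of variables and relations $\rightsquigarrow_i$.

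- **(I)** $\mathcal P$ is a set of abstractions, $V$ is the set of all variables, and $\rightsquigarrow_i$ is $\to_{A_i}$.
- **(II)** $\mathcal P$ is a set of terms $g\,M$, where $g\notin V$ is a fixed variable, and $\rightsquigarrow_i$ is $\to_{\beta\cup B_i}$.

Let $\mathrm{App}(V,\mathcal P)$ be the set of terms built by application from symbols, variables in $V$ and blocks. Each such term is built in only one way. A *colouring* $\chi$ maps blocks to variables. We extend it to $\mathrm{App}(V,\mathcal P)$ by replacing each block by its colour, which gives an applicative term. The root of a block counts as a position inside the block.

**Lemma 2.** *Suppose every $\rightsquigarrow_i$-reduct of a block is a block of the same colour. Let $s\in\mathrm{App}(V,\mathcal P)$.*

(a) *If $s\rightsquigarrow_i^*t$, then $t\in\mathrm{App}(V,\mathcal P)$ and $\chi(s)\to^*\chi(t)$.*

(b) *If $s\rightsquigarrow_{i+1}t$ at a position outside the blocks, then $t\in\mathrm{App}(V,\mathcal P)$ and $\chi(s)\to\chi(t)$.*

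*Proof.* The hypothesis for $i$ implies the hypothesis for smaller indices, so we may use induction on $i$. In setting (II), $s$ has no β-redex outside its blocks. Hence, in both settings, a step outside the blocks is a rule step.

For (a), a step inside a block leaves $\chi(s)$ unchanged. A step outside the blocks is impossible if $i=0$, and is covered by (b) for $i-1$ otherwise.

For (b), let $l\sigma$ be the redex. Each non-variable subterm of $l$ has a symbol at its head, so its instance is not a block. Descending through $l$, we find that $\sigma(x)\in\mathrm{App}(V,\mathcal P)$ for every variable $x$ of $l$. Put $\tau(x)=\chi(\sigma(x))$. For every applicative $e$ over these variables,

$$e\sigma\in\mathrm{App}(V,\mathcal P)\quad\text{and}\quad\chi(e\sigma)=e\tau .$$

By (a), the reductions joining $d_j\sigma$ and $c_j\sigma$ project to reductions joining $d_j\tau$ and $c_j\tau$. Hence $l\tau\to r\tau$, which proves (b). ∎

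Taking no blocks in setting (II) shows that $\to$, $\to_{\beta\cup A}$ and $\to_{\beta\cup B}$ coincide on applicative terms.

## 3. Necessity

By the last observation, confluence of $\to_{\beta\cup A}$ or of $\to_{\beta\cup B}$ implies (C). The next proposition completes the proof of Theorem 1(1).

**Proposition 3.** *If (L) fails, some term has two $\beta\cup A$-reducts with no common $\beta\cup B$-reduct.*

The term is a version of Klop's double fixed point [Klo80]. We separate its two reducts by two disjoint invariant sets.

*Proof.* Call $\rho$ *liftable* if it satisfies (L) for all $t$. Permutations are liftable.

A composite of liftable maps is liftable. Indeed, let $t\rho_1\rho_2\to^*u$. Lifting along $\rho_2$ gives $t\rho_1\to^*t_1$ with $u\to^*t_1\rho_2$. Lifting along $\rho_1$ gives $t\to^*t'$ with $t_1\to^*t'\rho_1$. Thus $u\to^*t'\rho_1\rho_2$.

On the variables of a given term, every $\rho$ agrees with a composite of substitutions $[y:=x]$ and a permutation. Since (L) fails, there are therefore applicative terms $D,N$ and distinct variables $x,y$ such that $D[y:=x]\to^*N$ and

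$$\text{no } D' \text{ satisfies both } D\to^*D' \text{ and } N\to^*D'[y:=x]. \tag{1}$$

Put $Z=\mathrm{FV}(D)\setminus\{x,y\}$. Choose distinct fresh variables $g,w,v$, and let $\mathcal G=\{g\,M: M\in\Lambda\}$.

**The first invariant.** Let $\chi_0$ give every block in $\mathcal G$ the colour $x$, and define

$$\mathcal N=\{T\in\mathrm{App}(Z,\mathcal G): N\to^*\chi_0(T)\}.$$

Any step from $g\,M$ takes place in $M$. So Lemma 2(a) shows that $\mathcal N$ is closed under $\to_{\beta\cup B}$. It is also closed under substitution for $w$, which changes only the contents of blocks.

**The second invariant.** Let $\chi_1(g\,M)$ be $x$ if $M\in\mathcal N$, and $y$ otherwise. Let $\mathcal D$ be the least set such that:

- **(D1)** $w\,w\in\mathcal D$.
- **(D2)** If $P,Q\in\mathcal D$, then $(\lambda w.P)(\lambda w.Q)\in\mathcal D$.
- **(D3)** If $T\in\mathrm{App}(Z,\mathcal G)$, every block $g\,M$ of $T$ has $M\in\mathcal N\cup\mathcal D$, and $D\to^*\chi_1(T)$, then $T\in\mathcal D$.

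*Claim 1: $\mathcal N\cap\mathcal D=\emptyset$.*

Terms of the forms (D1) and (D2) are not in $\mathrm{App}(Z,\mathcal G)$. For a term $T$ of the form (D3), we have $\chi_0(T)=\chi_1(T)[y:=x]$. If $T$ were in $\mathcal N$, then $D'=\chi_1(T)$ would contradict (1).

*Claim 2: if $P,Q\in\mathcal D$, then $P[w:=\lambda w.Q]\in\mathcal D$.*

Use induction on the derivation of $P\in\mathcal D$. The term (D1) becomes a term of the form (D2). A term of the form (D2) has no free $w$. In case (D3), block contents in $\mathcal N$ stay in $\mathcal N$, and those in $\mathcal D$ stay in $\mathcal D$ by induction. By Claim 1 the colours are unchanged, so (D3) applies again.

*Claim 3: $\mathcal D$ is closed under $\to_{\beta\cup B_i}$ for every $i$.*

Use induction on $i$, and within it induction on the size of the term.

The term $w\,w$ admits no step. A step from $(\lambda w.P)(\lambda w.Q)$ is either the root β-step or a step inside $P$ or $Q$. Claim 2 covers the first case, and the inner induction covers the second.

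Let $T$ have the form (D3). A step inside a block $g\,M$ keeps $M$ in $\mathcal N$ if it was there. It keeps $M$ in $\mathcal D$ if it was there, by the inner induction. So $\chi_1(T)$ is unchanged and (D3) applies.

A step outside the blocks requires $i>0$. Put $\mathcal P=\{g\,M:M\in\mathcal N\cup\mathcal D\}$. By the outer induction and Claim 1, $\to_{\beta\cup B_{i-1}}$ preserves $\mathcal P$ and the colouring $\chi_1$ on it. By Lemma 2(b), the result $T'$ of the step lies in $\mathrm{App}(Z,\mathcal P)$ and satisfies $\chi_1(T)\to\chi_1(T')$. Again (D3) applies.

**The peak.** Write $D\langle P,Q\rangle$ for $D[x:=g\,P,\ y:=g\,Q]$. For $M$ in which $w$ is not free, put

$$F(M)=(\lambda w.D\langle M,w\,w\rangle)\,(\lambda w.D\langle M,w\,w\rangle).$$

Then $F(M)\to_\beta D\langle M,F(M)\rangle$. Let

$$H=(\lambda v.F(v\,v))\,(\lambda v.F(v\,v)),\qquad K=N[x:=g\,F(H)].$$

Using $D[y:=x]\to^*N$ for the last part, we have

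$$H\to_\beta F(H)\to_\beta D\langle H,F(H)\rangle\to_\beta^*D\langle F(H),F(H)\rangle\to^*K .$$

Hence $F(H)\twoheadrightarrow K$. Since $H\twoheadrightarrow K$, we also have $F(H)\twoheadrightarrow F(K)$.

Now $K\in\mathcal N$, because $\chi_0(K)=N$. It follows that $\chi_1(D\langle K,w\,w\rangle)=D$, so $F(K)\in\mathcal D$ by (D1), (D3) and (D2). The sets $\mathcal N$ and $\mathcal D$ are disjoint and closed under $\to_{\beta\cup B}$. Therefore $K$ and $F(K)$ have no common $\beta\cup B$-reduct. ∎

## 4. From applicative terms to λ-terms

**Throughout Sections 4–6 we assume (C) and (L).**

Without left-linearity, $\to$ need not commute with β-reduction, because a β-step can make two equal arguments unequal. Lemma 5 below is our substitute for commutation.

We use the standard technique of marking redexes [Bar84, Chapter 11]. *Marked terms* have a second binder $\underline\lambda$ besides $\lambda$. The relation $\to$ is defined on them by the same clauses as on Λ. Matching distinguishes the two binders. We write $|m|$ for $m$ with its marks erased.

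**Lemma 4.**

(a) *The relation $\to$ is confluent on Λ.*

(b) *If $R$ is normalizing, every term in Λ has a $\to$-normal form.*

(c) *If $m$ is a marked term and $|m|\to^*v$, then there is $m'$ with $m\to^*m'$ and $v\to^*|m'|$.*

*Proof.* Each statement is proved by induction on the size of the term. For an abstraction it follows from the statement for the body. The remaining case uses the following construction.

Call a term *confluent* if any two of its reducts are joinable. Let $s\in\Lambda$ be a term that is not an abstraction, and suppose its maximal abstraction subterms are confluent. In (a) this is the induction hypothesis. In (b) and (c) it follows from (a).

Let $\mathcal P$ be the set of reducts of these abstractions. Its members are confluent abstractions. Hence joinability is an equivalence relation on $\mathcal P$. It has finitely many classes, and any finitely many members of one class have a common reduct. Colour the classes with distinct variables not free in $s$. By Lemma 2(a) in setting (I),

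$$s\to^*t\quad\text{implies}\quad\chi(s)\to^*\chi(t). \tag{2}$$

Given finitely many reducts of $s$, we can choose a substitution $\theta$ that sends each colour to a block of that colour, this block being a common reduct of all blocks of that colour in the given terms. Each of the given terms $t$ then satisfies

$$t\to^*\chi(t)\theta. \tag{3}$$

(a) Let $t$ and $u$ be reducts of $s$. By (2) and (C), $\chi(t)$ and $\chi(u)$ have a common reduct $e$. Choose $\theta$ for $t$ and $u$. By (3), both reduce to $e\theta$.

(b) By induction and (a), we can choose $\theta$ for $s$ with normal values. Let $e$ be a normal form of $\chi(s)$. Then $s\to^*e\theta$ and $\chi(e\theta)=e$. The blocks of $e\theta$ are normal. A step outside them would project to a step from $e$, by Lemma 2(b). So $e\theta$ is normal.

(c) Write $m=e[z_1:=a_1,\dots,z_n:=a_n]$. Here the $a_j$ are the occurrences of maximal abstractions, with either binder, the $z_j$ are distinct fresh variables, and $e$ is applicative.

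Apply the construction to $s=|m|$, choosing $\theta$ for $s$ and $v$. Let $\rho$ send $z_j$ to $\chi(|a_j|)$ and fix all other variables. By (2), $e\rho=\chi(s)\to^*\chi(v)$. By (L), there is $e'$ with $e\to^*e'$ and $\chi(v)\to^*e'\rho$. Put $b_j=z_j\rho\theta$. Then

$$v\to^*\chi(v)\theta\to^*e'\rho\theta=e'[z_1:=b_1,\dots,z_n:=b_n].$$

Each $b_j$ is a reduct of $|a_j|$. By induction there are $a_j'$ with $a_j\to^*a_j'$ and $b_j\to^*|a_j'|$. Take $m'=e'[z_1:=a_1',\dots,z_n:=a_n']$. ∎

The *well-marked* terms are given by

$$m::=x\mid f\mid m\,m\mid\lambda x.m\mid(\underline\lambda x.m)\,m .$$

Define $\varphi$ on them by $\varphi((\underline\lambda x.m_1)\,m_2)=\varphi(m_1)[x:=\varphi(m_2)]$, and homomorphically in the other cases. Write $s\rhd t$ if $s=|m|$ and $t=\varphi(m)$ for some well-marked $m$. This is Tait–Martin-Löf parallel β-reduction. It is reflexive and closed under parallel application, and ${\to_\beta}\subseteq{\rhd}\subseteq{\to_\beta^*}$.

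The full development $s^\bullet$ is defined by $((\lambda x.M)\,Q)^\bullet=M^\bullet[x:=Q^\bullet]$, and homomorphically in the other cases. We use Takahashi's triangle property [Tak95]:

$$s\rhd t\quad\text{implies}\quad t\rhd s^\bullet . \tag{4}$$

In particular $s\rhd s^\bullet$. For a substitution $\sigma$, put $\sigma^\bullet(x)=\sigma(x)^\bullet$. If $e$ is algebraic, then $(e\sigma)^\bullet=e\sigma^\bullet$.

**Lemma 5.** *If $s\rhd t$ and $s\sim v$, then there are $v',t'$ with $v\to^*v'\rhd t'$ and $t\to^*t'$.*

*Proof.* We first show that if $m$ is well-marked and $m\to m'$, then $m'$ is well-marked and $\varphi(m)\to^*\varphi(m')$. Use induction on the level of the step, and within it induction on $m$.

A step below the root is handled by the inner induction, since $\to$ is closed under contexts and substitution.

Consider a root step $l\sigma\to r\sigma$. Since $l$ is algebraic, the values of $\sigma$ on its variables are well-marked. Put $\tau(x)=\varphi(\sigma(x))$. A well-marked term is never itself a $\underline\lambda$-abstraction. So, for every applicative $e$ over the variables of $l$, the term $e\sigma$ is well-marked and $\varphi(e\sigma)=e\tau$. By the outer induction, the reductions joining $d_j\sigma$ and $c_j\sigma$ give reductions joining $d_j\tau$ and $c_j\tau$. Hence $l\tau\to r\tau$, as required.

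Now let $s=|m|$ and $t=\varphi(m)$. By Lemma 4(a), $s$ and $v$ have a common reduct. Applying Lemma 4(c) to it gives $m'$ with $m\to^*m'$ and $v\to^*|m'|$. Take $v'=|m'|$ and $t'=\varphi(m')$. ∎

## 5. Sufficiency

The three alternative hypotheses of Theorem 1(2) enter only through the following lemma.

**Lemma 6.** *Suppose $R$ is semi-closed, arity-compliant or normalizing. Then there is a set $S\subseteq\Lambda$, closed under $\to$, such that every term has a reduct in $S$ and*

$$s\in S\ \text{ and }\ s\to t\quad\text{imply}\quad s^\bullet\twoheadrightarrow t^\bullet . \tag{5}$$

*In the arity-compliant case, $S$ can be chosen with two further properties:*

- *(5) holds with $\to^*$ in place of $\twoheadrightarrow$;*
- *if $e$ is one of the terms $l,r,d_j,c_j$ of a rule, and $\sigma$ maps its variables into $S$, then $e\sigma\in S$.*

*Proof.* **Normalizing systems.** Let $S$ be the set of $\to$-normal forms, and use Lemma 4(b).

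**Semi-closed systems.** Let $S=\Lambda$. We prove (5) by induction on $s$.

Consider a root step $l\sigma\to r\sigma$. We have $d_j\sigma\rhd d_j\sigma^\bullet$ and $d_j\sigma\sim c_j$. Lemma 5 gives $c_j\to^*v'\rhd t'$ with $d_j\sigma^\bullet\to^*t'$. The term $v'$ is applicative, so $t'=v'$. Thus $\sigma^\bullet$ satisfies the conditions of the rule. Applying (4) to $r\sigma\rhd r\sigma^\bullet$, we obtain

$$(l\sigma)^\bullet=l\sigma^\bullet\to r\sigma^\bullet\rhd(r\sigma)^\bullet .$$

Now consider a step below the root. If $s$ is $\lambda x.M$ or $(\lambda x.M)\,Q$, the step is in $M$ or $Q$. The induction hypothesis and closure under contexts and substitution give (5).

Otherwise $s=P\,Q$, where $P$ is not an abstraction, and $t=P'Q'$, where one component has taken a step. By induction,

$$s^\bullet=P^\bullet Q^\bullet\twoheadrightarrow P'^\bullet Q'^\bullet\rhd t^\bullet .$$

The last step is (4) applied to $t\rhd P'^\bullet Q'^\bullet$.

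**Arity-compliant systems.** Call a term a *function* if it is an abstraction or has the form $f\,t_1\dots t_k$ with $k<\alpha_f$. Each of these two kinds of term is closed under $\to$.

Let $S$ be the set of terms in which, for every subterm $P\,Q$, either $P$ is a function or $P$ is not $\sim$-equivalent to any function. The set $S$ is closed under subterms. In a term $e$ of a rule, the left part of every application has the form $f\,e_1\dots e_k$ with $k<\alpha_f$. This proves the assertion about $e\sigma$.

*The set $S$ is closed under $\to$.* For a root step $l\sigma\to r\sigma$, the values of $\sigma$ lie in $S$, so $r\sigma\in S$. For other steps use induction on the term. The only point to check concerns a step $P\,Q\to P'Q$. There $P'\sim P$, and $P'$ is a function whenever $P$ is, so the defining condition is preserved.

*Every term has a reduct in $S$.* Use induction on the term. Only an application needs an argument. Reduce its two components to $P,Q\in S$. If $P$ is not equivalent to a function, then $P\,Q\in S$. Otherwise Lemma 4(a) shows that $P$ reduces to a function $P'$. Then $P'\in S$ and $P'Q\in S$.

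*If $s\in S$ and $s\to t$, then $s^\bullet\to^*t^\bullet$.* Use induction on the level of the step, and within it induction on $s$.

For a root step $l\sigma\to r\sigma$, the terms $d_j\sigma$ and $c_j\sigma$ and all their reducts lie in $S$. By the outer induction, $(d_j\sigma)^\bullet=d_j\sigma^\bullet$ and $(c_j\sigma)^\bullet=c_j\sigma^\bullet$ are joinable. Hence

$$(l\sigma)^\bullet=l\sigma^\bullet\to r\sigma^\bullet=(r\sigma)^\bullet .$$

Steps below the root are treated as in the semi-closed case. We need only check that the final $\rhd$-step is unnecessary. Suppose $P\,Q\in S$ and $P$ is not an abstraction. Then $P$ is either an under-applied symbol or not equivalent to a function. In neither case can it reduce to an abstraction. So $(P'Q')^\bullet=P'^\bullet Q'^\bullet$. ∎

**Proof of Theorem 1(2).** Necessity was proved in Section 3. For sufficiency, let $[s]$ be the $\sim$-class of $s$. For classes $\mathbf a,\mathbf b$, write $\mathbf a\Rightarrow\mathbf b$ if $s\rhd t$ for some $s\in\mathbf a$ and $t\in\mathbf b$. This relation is reflexive, and $s\twoheadrightarrow t$ implies $[s]\Rightarrow^*[t]$.

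Lemma 5 and (4) give the following fact.

> **(∗)** If $\mathbf a\Rightarrow\mathbf b$ and $v\in\mathbf a$, then $v\to^*v'\rhd t'$ for some $v'$ and some $t'\in\mathbf b$. For this $v'$ we have $\mathbf b\Rightarrow[v'^\bullet]$.

We show that $\Rightarrow$ is confluent. Suppose $\mathbf a\Rightarrow\mathbf b$ and $\mathbf a\Rightarrow\mathbf c$. Choose $v\in\mathbf a\cap S$. Apply (∗) first to $\mathbf c$ and $v$, obtaining $v_1$. Then apply it to $\mathbf b$ and $v_1$, obtaining $v_2$. Thus

$$v\to^*v_1\to^*v_2,\qquad \mathbf c\Rightarrow[v_1^\bullet],\qquad\mathbf b\Rightarrow[v_2^\bullet].$$

By Lemma 6, $v_1^\bullet\twoheadrightarrow v_2^\bullet$. So $\mathbf b$ reaches $[v_2^\bullet]$ in one step, and $\mathbf c$ reaches it in finitely many steps. A relation in which every one-step peak closes in this way is strongly confluent, and hence confluent [Hue80].

Finally, let $s\twoheadrightarrow t$ and $s\twoheadrightarrow u$. The classes $[t]$ and $[u]$ have a common $\Rightarrow$-reduct $\mathbf e$. Repeated use of the first sentence of (∗) gives $t\twoheadrightarrow t'$ and $u\twoheadrightarrow u'$ with $t',u'\in\mathbf e$. By Lemma 4(a), $t'$ and $u'$ are joinable. ∎

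## 6. β-reduction in conditions

**Proof of Theorem 1(3).** Again only sufficiency remains. Let $\approx$ be $\leftrightarrow^*_{\beta\cup A}$. We prove ${\to_B}\subseteq{\approx}$. This suffices, because $\to_{\beta\cup A}$ is confluent and is contained in $\to_{\beta\cup B}$.

Take the set $S$ from the arity-compliant case of Lemma 6. If $s,s'\in S$ and $s\sim s'$, then they have a common reduct, so $s^\bullet\sim s'^\bullet$. We can therefore define a map on classes by

$$\Phi(\mathbf a)=[s^\bullet]\qquad\text{for any }s\in\mathbf a\cap S .$$

By (∗), applied with $v\in S$, the step $\mathbf a\Rightarrow\mathbf b$ implies $\mathbf b\Rightarrow\Phi(\mathbf a)$. Applying this implication a second time gives $\Phi(\mathbf a)\Rightarrow\Phi(\mathbf b)$. Induction on $k$ now yields

$$\mathbf a\Rightarrow^k\mathbf b\quad\text{implies}\quad\mathbf b\Rightarrow^*\Phi^k(\mathbf a). \tag{6}$$

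Indeed, if $\mathbf a\Rightarrow^k\mathbf b'\Rightarrow\mathbf b$, then $\mathbf b\Rightarrow\Phi(\mathbf b')\Rightarrow^*\Phi^{k+1}(\mathbf a)$.

For an applicative term $c$ we also have

$$[c]\Rightarrow\mathbf b\quad\text{implies}\quad\mathbf b=[c]. \tag{7}$$

To see this, apply (∗) with $v=c$. The term $v'$ is applicative, so $t'=v'$.

We prove ${\to_{B_i}}\subseteq{\approx}$ by induction on $i$. The case $i=0$ is trivial. It is enough to consider a root step $l\sigma\to_{B_{i+1}}r\sigma$.

By induction, $d_j\sigma\approx c_j$ for every $j$. Confluence of $\Rightarrow$ and (7) give $[d_j\sigma]\Rightarrow^k[c_j]$ for some $k$. As $\Rightarrow$ is reflexive, one $k$ works for all $j$. By (6) and (7),

$$\Phi^k([d_j\sigma])=[c_j].$$

Put $\sigma_0=\sigma$. Given $\sigma_n$, choose a reduct $\tau_n(x)\in S$ of $\sigma_n(x)$ for each variable $x$ of $l$, and put $\sigma_{n+1}=\tau_n^\bullet$. Then $d_j\tau_n\in[d_j\sigma_n]\cap S$ and $(d_j\tau_n)^\bullet=d_j\sigma_{n+1}$. So $\Phi([d_j\sigma_n])=[d_j\sigma_{n+1}]$.

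It follows that $d_j\sigma_k\sim c_j$ for all $j$. These pairs are joinable by Lemma 4(a), so $l\sigma_k\to r\sigma_k$. Since $\sigma(x)\twoheadrightarrow\sigma_k(x)$ for every variable $x$ of $l$,

$$l\sigma\twoheadrightarrow l\sigma_k\to r\sigma_k\twoheadleftarrow r\sigma .$$

This completes the induction and the proof of Theorem 1. ∎

## 7. Consequences

### 7.1 Left-linear systems

**Corollary 7.** *Let $R$ be left-linear and semi-closed, and assume (C). Then $\to_{\beta\cup A}$ is confluent. If $R$ is also arity-compliant, then $\to_{\beta\cup B}$ is confluent on all of Λ.*

*Proof.* It suffices to check (L). We show by induction on $i$ that, for applicative $t$, a step $t\rho\to_{A_i}u$ implies $t\to_{A_i}t'$ for some $t'$ with $t'\rho=u$.

Let $l\sigma$ be the redex. Since $l$ is linear and $\rho$ maps variables to variables, the corresponding subterm of $t$ is $l\tau$, with $\sigma=\tau\rho$ on the variables of $l$. The terms $d_j\tau\rho$ and $c_j$ have a common reduct $v$ at level $i-1$, and $v$ is closed. By induction, $d_j\tau$ reduces at that level to some $v'$ with $v'\rho=v$. Since $v$ is closed, $v'=v$. So the rule applies to $l\tau$. ∎

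### 7.2 Normalizing systems and decidability

**Corollary 8.** *Let $R$ be normalizing. Then $\to_{\beta\cup A}$ is confluent if and only if (C) and the following property hold:*

> **(N)** *Identifying variables in an applicative normal form always gives a normal form.*

*If $R$ is unconditional, (N) holds exactly when every left-hand side is reducible by a left-linear rule of $R$.*

*Proof.* For the first assertion, we show that (L) and (N) are equivalent under (C).

Assume (L). Let $t$ be normal and let $u$ be a normal form of $t\rho$. In (L) we must have $t'=t$. Hence $u=t\rho$, and $t\rho$ is normal.

Assume (N), and let $t\rho\to^*u$. Let $t'$ be a normal form of $t$. Then $t'\rho$ is a normal form of $t\rho$, so $u\to^*t'\rho$ by (C).

Now let $R$ be unconditional. Suppose every left-hand side is reducible by a left-linear rule. Then so is every reducible term. Whether a left-linear rule applies is unaffected by identifying variables, so (N) holds.

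Conversely, assume (N), and suppose some left-hand side is not reducible by a left-linear rule. Choose such an $l$ with the fewest occurrences of function symbols. Obtain $l^\circ$ from $l$ by giving all variable occurrences distinct names.

By (N), $l^\circ$ is reducible, so it contains an instance $l'\sigma$ of a left-hand side. Then $l$ also contains an instance of $l'$. Hence $l'$ is not reducible by a left-linear rule, and in particular $l'$ repeats a variable. As $l^\circ$ is linear, $\sigma$ sends that variable to a closed term, which contains a symbol. So $l'$ has fewer symbol occurrences than $l$, a contradiction. ∎

**Corollary 9.** *Let $R$ be a terminating first-order term rewriting system, used in curried form. Its union with β is confluent if and only if all critical pairs of $R$ are joinable and every left-hand side is reducible by a left-linear rule. For finite $R$, this is decidable.*

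*In particular, suppose $R$ is also confluent and no left-hand side is reducible by another rule. Then its union with β is confluent if and only if $R$ is left-linear.*

*Proof.* Currying preserves termination, and it preserves the conjunction of termination and confluence [KKSV96]. Conversely, confluence of the curried system implies confluence of $R$, since the two systems have the same reductions from first-order terms. So (C) is equivalent to confluence of $R$. For terminating systems, confluence is equivalent to joinability of critical pairs [Hue80]. Now apply Corollary 8. ∎

### 7.3 Non-linear equations

Without normalization, (L) also admits systems whose non-linearity is essential.

**Corollary 10.** *Let $R_0$ be a left-linear unconditional system. Let $E$ be an unconditional system, not necessarily linear, that contains the converse of each of its rules. Suppose $R_0$ is Church–Rosser modulo $E$ on applicative terms:*

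$$\leftrightarrow^*_{R_0\cup E}\ \subseteq\ \to^*_{R_0}\cdot\leftrightarrow^*_E\cdot\leftarrow^*_{R_0}.$$

*Then $\beta\cup R_0\cup E$ is confluent on Λ.*

*Proof.* Property (C) is immediate. If $t\rho\to^*u$, the hypothesis gives $p$ with $t\rho\to_{R_0}^*p$ and $u\to^*p$. By left-linearity, $p=t'\rho$ for some $t'$ with $t\to^*_{R_0}t'$. So (L) holds, and Theorem 1(2) applies. ∎

For example, take $R_0=\emptyset$, and let $E$ consist of the two directions of the left alternative law

$$\mathsf m\,(\mathsf m\,x\,x)\,y=\mathsf m\,x\,(\mathsf m\,x\,y).$$

Every linear term that matches a subterm of the left side is $E$-normal, and so is convertible only to itself. Hence no left-linear rule valid in $E$ can change the left side. The same holds for the right side. No confluent left-linear system therefore has the same conversion as $E$.

More generally, any symmetric $\to$ satisfies (C), and satisfies (L) with $t'=t$. So $\to_{\beta\cup A}$ is confluent for the arity-compliant system

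$$x=y\supset\mathsf f\,x\,y\to\mathsf h\,x\,y,\qquad x=y\supset\mathsf h\,x\,y\to\mathsf f\,x\,y .$$

Thus semi-closure is not necessary, even when the conditions really do test equality of open terms.

### 7.4 Natural conditional systems

In a *natural* system, conditions are evaluated by convertibility instead of joinability. The conclusion of [BKR06] states that its preservation results extend to natural systems when every level is confluent. It asks whether this assumption can be dropped. For the left-linear theorem, it cannot.

**Corollary 11.** *There is a left-linear, semi-closed, first-order natural system whose rewrite relation is confluent on Λ but whose union with β is not.*

*Proof.* Take

$$\mathsf h\,x\to\mathsf k\,x\,x,\qquad \mathsf h\,x\to\mathsf c,\qquad \mathsf k\,x\,y=\mathsf c\ \supset\ \mathsf k\,x\,y\to\mathsf c .$$

Let $U$ consist of the first two rules and $\mathsf k\,x\,x\to\mathsf c$. As a first-order system, $U$ terminates, by the recursive path order with $\mathsf h>\mathsf k>\mathsf c$. Its critical pairs are joinable. By [KKSV96] and Lemma 4(a), whose proof uses only (C), $U$ is confluent on Λ.

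The natural relation contains $\to_U$, because $\mathsf k\,s\,s\leftarrow\mathsf h\,s\to\mathsf c$. It is contained in $\leftrightarrow_U^*$, by induction on levels. Hence it is confluent. Its third rule applies to $\mathsf k\,s\,t$ exactly when $\mathsf k\,s\,t\to_U^*\mathsf c$, that is, exactly when $s$ and $t$ are $U$-joinable.

Now consider the join system with the same first two rules and the rule $x=y\supset\mathsf k\,x\,y\to\mathsf c$. Its relation also lies between $\to_U$ and $\leftrightarrow^*_U$. So its joinability is $U$-joinability, and its relation equals the natural one.

For this relation, $\mathsf k\,x\,y$ and $\mathsf c$ are normal, whereas $\mathsf k\,x\,x\to\mathsf c$. So (L) fails, and Theorem 1(1) applies. ∎

## 8. The side hypotheses

**Part 2 fails for unrestricted conditional systems.** We adapt an example from [BKR06, Section 3.2]:

$$x\,\mathsf b=y\supset\mathsf f\,x\,y\to\mathsf h\,x\,y,\qquad x\,\mathsf b=y\supset\mathsf h\,x\,y\to\mathsf f\,x\,y .$$

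The relation $\to$ is symmetric, so (C) and (L) hold. With $I=\lambda z.z$, the term $\mathsf f\,I\,(I\,\mathsf b)$ has the two $\beta\cup A$-normal forms $\mathsf f\,I\,\mathsf b$ and $\mathsf h\,I\,\mathsf b$.

**Part 3 fails without semi-closure.** Take the arity-compliant system

$$\mathsf f\,x\to\mathsf a,\qquad x=\mathsf s\,x\supset\mathsf f\,x\to\mathsf b .$$

The first rule is terminating and confluent. Under it, $t$ and $\mathsf s\,t$ always have different normal forms. By induction on levels, the second rule never fires in $\to_A$, so (C) and (L) hold. But $Y=(\lambda x.\mathsf s\,(x\,x))(\lambda x.\mathsf s\,(x\,x))$ satisfies $Y\to_\beta\mathsf s\,Y$. Hence $\mathsf f\,Y$ has both $\mathsf a$ and $\mathsf b$ as $B$-reducts.

**Part 3 fails without arity-compliance.** The following semi-closed example is from [BKR06, Section 4]:

$$\mathsf h\,x\to x\,\mathsf c,\qquad \mathsf h\,x=\mathsf d\supset\mathsf f\,x\to\mathsf a,\qquad\mathsf f\,x\to\mathsf b .$$

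No application $A$-reduces to $\mathsf d$. So $\to_A$ is generated by the two unconditional rules, which are orthogonal, and (C) and (L) hold. But $\mathsf f\,(\lambda x.\mathsf d)$ has both $\mathsf a$ and $\mathsf b$ as $B$-reducts.
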